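\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\title[Random Cayley hypergraphs and threefold sumsets]{Random Cayley Hypergraphs and Threefold Sumsets via Entropic Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alon conjectured that a random Cayley graph of density $p$ has independence number at most $p^{-1}$, up to logarithmic factors. We prove the corresponding statement for $k$-uniform Cayley sum hypergraphs, for every $k\ge3$. In any abelian group of order $n$, the independence number is with high probability at most
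\[
 k+\frac Cp\log\frac{2\log n}{p}\,\log(2+pn),
\]
and binary vector spaces attain this order.

As an application, we determine up to logarithms how many elements a set may omit and still be guaranteed to have the form $A+A+A$. When $n$ is coprime to $6$, the answer lies between $c\sqrt n/\log n$ and $C\sqrt n\log n$. We do not settle the conjecture for graphs, but we prove the bound $Cp^{-3/2}\log^2n$ in every finite group. This exponent was previously obtained by Alon and Pham for abelian groups.

The proof uses the entropic descent of Burstein, Iosevich, and Krause twice, first on the group and then on its dual. The two accuracies multiply, while the lengths of the two correction records add.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the largest subset of a finite group whose sums all avoid a sparse random set. The question belongs to the theory of random Cayley graphs, and its difficulty is that very little randomness is available: a small random set has to meet an enormous family of sumsets, many of which are small themselves.

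To fix terms, let $G$ be a group of order $n\ge3$, abelian unless we say otherwise, and let $0<p\le\frac12$. A set $S\subseteq G$ is \emph{$p$-random} if it contains each element independently with probability $p$. The \emph{$k$-uniform Cayley sum hypergraph} of $S$ has vertex set $G$, and its edges are the sets of $k$ distinct elements with sum in $S$. We write $\alpha_k(S)$ for its independence number, and $kA$ for the $k$-fold sumset $A+\dots+A$.

An elementary construction indicates the answer to expect. For every $1\le L\le n$ there is a set $Q\subseteq G$ with
\begin{equation}\label{eq:progression}
 L\le|Q|\le2L,\qquad |kQ|\le k|Q|\quad(k\ge1).
\end{equation}
Indeed, let $K$ be a subgroup which is maximal subject to $|K|\le L$. If $K=G$, take $Q=G$. Otherwise pick $g\notin K$ and take the union of the cosets $K+ig$ with $0\le i<\lceil L/|K|\rceil$, which are distinct by maximality. Since $S$ meets $kQ$ with probability at most $2kLp$, independent sets of size comparable to $\min\{n,\frac1{kp}\}$ are typically present. The problem is to rule out much larger ones.

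\subsection{Alon's problem and its hypergraph form}

For graphs and constant $p$, the independence number is well understood through the work of Green \cite{Green}, Green--Morris \cite{GM}, and Conlon--Fox--Pham--Yepremyan \cite{CFPY}; see also \cite{CDM} for slowly decreasing $p$. For general $p$, Alon \cite{Alon07,Alon13} proved the bound $O(p^{-2}\log^2n)$ in every finite group, and conjectured that $p^{-1}(\log n)^{O(1)}$ is the truth. Alon and Pham \cite{AP} were the first to lower the exponent, obtaining $O(p^{-3/2}(\log n)^{19/4})$ in abelian groups.

The hypergraph problem was recently taken up by Chae and Lee \cite{CL}. Carried out with $k$ summands, the method of \cite{AP} leads to the power $p^{-1-\frac{1}{2k-2}}$, as we explain in \S\ref{sec:overview}, and we know of no earlier bound with a smaller exponent. Our main result gives the exponent $1$ for every $k\ge3$, together with the best possible logarithmic factors.

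\begin{theorem}[Independence number]\label{thm:independence}
Let $S$ be a $p$-random subset of an abelian group of order $n$. With probability at least $1-\frac1n$,
\begin{equation}\label{eq:independence}
 \alpha_k(S)\le k+\frac Cp\log\frac{2\log n}{p}\,\log(2+pn)
 \qquad\text{for every }k\ge3.
\end{equation}
If $G=\mathbb F_2^d$, $d^{10}/n\le p\le d^{-10}$, and $k\ge3$ is fixed, then with probability tending to one as $d\to\infty$,
\begin{equation}\label{eq:binary}
 \alpha_k(S)\approx\frac1p\log\frac1p\,\log(pn).
\end{equation}
\end{theorem}

Interest in polynomially small $p$ comes in part from a question of Green about large sets which are not sumsets. Let $f_k(G)$ be the largest $t\le n$ such that every subset of $G$ omitting at most $t$ elements equals $kA$ for some $A$. For cyclic groups of prime order, and up to logarithms, Alon \cite{Alon07} placed $f_2$ between $n^{1/2}$ and $n^{2/3}$, and \cite{AP} reduced the upper exponent to $\frac35$. For more summands see \cite{CL} and \cite[\S2.1]{AVM}. When $k=3$, the natural extensions of those two arguments give the exponents $\frac13$ and $\frac59$. Neither is the correct one.

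\begin{theorem}[Threefold sumsets]\label{thm:sumsets}
For every abelian group of order $n$ and every $k\ge3$, one has $f_k(G)\le C\sqrt n\log n$. If $n$ is sufficiently large and coprime to $6$, then
\begin{equation}\label{eq:sumsets}
 \frac{c\sqrt n}{\log n}\le f_3(G)\le C\sqrt n\log n.
\end{equation}
\end{theorem}

Both upper bounds come from one counting statement, to which we turn next.

\subsection{Uniform counting and the convolution formulation}

Write $\mu_A:=1_A/|A|$. For an integer $1\le s\le n$ and a triple $\mathbf A=(A_1,A_2,A_3)$ of $s$-element subsets of $G$, define
\begin{equation}\label{eq:F}
 F=F_{\mathbf A}:=s\,\mu_{A_1}*\mu_{A_2}*\mu_{A_3}.
\end{equation}
Thus $s^2F(x)$ is the number of representations of $x$ in $A_1+A_2+A_3$, and
\begin{equation}\label{eq:F-basic}
 0\le F\le1,\qquad \sum_{x\in G}F(x)=s,\qquad F(x)\in s^{-2}\mathbb Z.
\end{equation}
We show that one random set samples all of these functions accurately.

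\begin{theorem}[Uniform counting]\label{thm:main}
Let $S$ be a $p$-random subset of an abelian group of order $n$. Suppose that $0<\varepsilon\le\frac12$ and that the integer $1\le s\le n$ satisfies
\begin{equation}\label{eq:threshold}
 ps\ge C\varepsilon^{-2}\log(2s)\log\fr{2n}{\varepsilon s}.
\end{equation}
Then, with probability at least $1-3e^{-c\varepsilon^2ps}\ge1-\frac1n$, all sets $A_1,A_2,A_3$ with at least $s$ elements satisfy
\begin{equation}\label{eq:count}
 (1-\varepsilon)p\le
 \frac{\#\{(a_1,a_2,a_3)\in A_1\times A_2\times A_3:a_1+a_2+a_3\in S\}}{|A_1||A_2||A_3|}
 \le(1+\varepsilon)p.
\end{equation}
\end{theorem}

\begin{remark}
On this event, if $|A|,|B|\ge s$, then fewer than $s$ elements $x$ have $(A+B+x)\cap S=\emptyset$. Alon's conjecture for abelian groups would follow if $x=0$ could be excluded. Our argument does not do this.
\end{remark}

A matrix form of the descent dispenses with commutativity, at the price of a larger logarithmic factor. It also improves the exponent for graphs, in the generality in which Alon posed the problem, from $2$ to $\frac32$.

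\begin{theorem}[Arbitrary finite groups]\label{thm:general}
Let $S$ be a $p$-random subset of any group of order $n$. With probability at least $1-\frac1n$, the following hold.
\begin{enumerate}
\item[(i)] $S$ meets $A_1A_2A_3$ whenever $\min_i|A_i|\ge Cp^{-1}\log^3n$.
\item[(ii)] $S$ meets $A_1A_2$ whenever $\min_i|A_i|\ge Cp^{-3/2}\log^2n$.
\end{enumerate}
Consequently, the Cayley graph in which each class $\{x,x^{-1}\}$ is selected independently with probability $p$ has independence number $O(p^{-3/2}\log^2n)$ with the same probability.
\end{theorem}

\subsection{Short descriptions and the role of descent}\label{sec:overview}

Suppose that $F$ is of order $\beta$ on about $s/\beta$ points. The random set misses these points with probability roughly $e^{-ps/\beta}$, so a union bound succeeds if they can be described with fewer than $ps/\beta$ bits. Ignoring logarithms, Alon and Pham \cite{AP} provide two descriptions. Sampling characters takes $\beta^{-2}$ bits, and sampling the $k$ summands takes $(s/\beta)^{1/k}$ bits. Balancing the two gives the exponent $1+\frac1{2k-2}$. To reach the exponent $1$, we need a description of length about $\beta^{-1}$.

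We build it in two stages, each with accuracy $\delta=\sqrt\beta$. The first approximates the Fourier coefficients of the $\mu_{A_i}$ to within $\delta$. Two factors of the convolution are enough for Parseval's identity, so the third makes the resulting error have Fourier $\ell^1$ norm $O(\delta)$. The second stage approximates this error pointwise, to within $\delta$ times that norm. Each stage takes about $\delta^{-2}$ bits, and the final error is $O(\delta^2)$. This is reminiscent of the multiplicativity of entropy numbers under composition of operators \cite{CS}.

The tool for both stages is taken from the restricted isometry theorem of Burstein, Iosevich, and Krause \cite{BIK}. They run a multiplicative-weights predictor through all scales without restarting it, write down only its corrections, and charge those corrections to one relative-entropy potential. They then count the records on the symmetric difference of two independent samples. We follow this scheme closely, and it is the reason that the number of scales does not appear as a further factor in \eqref{eq:independence}. The underlying mistake bound is classical in online learning \cite{Littlestone,KW}. What we add is the composition of two descents, a single comparison distribution for the errors at all scales, and a small set of characters on which the first descent can be run.

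\subsection{Organization and notation}

The approximations are constructed in \S\ref{sec:descent}, and \S\ref{sec:probability} contains the counting and probability estimates. Theorem~\ref{thm:main} and the upper bounds in Theorems~\ref{thm:independence} and \ref{thm:sumsets} are deduced in \S\ref{sec:proofs}. The two lower bounds and the nonabelian results are proved in \S\ref{sec:complements}.

The letters $c,C$ denote positive absolute constants, which may vary between occurrences. We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Logarithms without a subscript are natural. Norms and convolutions use counting measure, and $F(T):=\sum_{x\in T}F(x)$. Our Fourier conventions are
\[
 \widehat f(\chi)=\sum_{x\in G}f(x)\overline{\chi(x)},\qquad
 f(x)=\frac1n\sum_{\chi\in\widehat G}\widehat f(\chi)\chi(x).
\]

\section{Approximation of convolutions by entropic descent}\label{sec:descent}

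Fix $s$, and put
\begin{equation}\label{eq:levels}
 L_s:=\log(2s),\qquad L_{n,s}:=\log\frac{2n}{s},\qquad
 J:=\lceil\log_2(10s)\rceil,\qquad\delta_j:=2^{-j}.
\end{equation}
We begin with a form of the descent which is general enough to serve for both stages.

\subsection{Tests, records, and the correction budget}

Let $\Omega$ be a finite set, and fix \emph{tests} $\phi_{j,i}:\Omega\to[-1,1]$ for $1\le j\le J$ and $1\le i\le M$. A \emph{record} is an $M$-tuple of finite, possibly empty, words in the letters $+$ and $-$. Its length $|R|$ is the total number of letters.

\begin{lemma}[Descent]\label{lem:descent}
Let $H>0$. To every probability distribution $\nu$ on $\Omega$ with $\max\nu\le e^H/|\Omega|$ one can assign records $R_1,\dots,R_J$ such that
\begin{equation}\label{eq:budget}
 \sum_{j=1}^J\delta_j^2|R_j|\le2H.
\end{equation}
Moreover, by a rule which does not depend on $\nu$, the records $R_1,\dots,R_j$ determine numbers $y_{j,i}$ satisfying
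\begin{equation}\label{eq:prediction}
 |y_{j,i}-\mathbb E_\nu\phi_{j,i}|\le\delta_j\qquad(1\le i\le M).
\end{equation}
\end{lemma}

\begin{proof}
Maintain a distribution $P$, initially uniform, and visit the pairs $(j,i)$ in lexicographic order. Write $\phi=\phi_{j,i}$. As long as $|\mathbb E_\nu\phi-\mathbb E_P\phi|>\delta_j$, let $\sigma$ be the sign of $\mathbb E_\nu\phi-\mathbb E_P\phi$, append $\sigma$ to the $i$th word of $R_j$, and replace $P$ by
\[
 P':=\frac{Pe^{\sigma\delta_j\phi}}{\mathbb E_Pe^{\sigma\delta_j\phi}}.
\]
When no further correction is required, set $y_{j,i}:=\mathbb E_P\phi$ and move on, keeping the current $P$.

Consider the relative entropy $D(\nu\|P):=\sum_\omega\nu(\omega)\log\frac{\nu(\omega)}{P(\omega)}$. It is nonnegative, and it is at most $H$ at the start. Hoeffding's lemma gives $\log\mathbb E_Pe^{\sigma\delta_j\phi}\le\sigma\delta_j\mathbb E_P\phi+\delta_j^2/2$, so at each correction
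\[
 D(\nu\|P')-D(\nu\|P)
 =-\sigma\delta_j\mathbb E_\nu\phi+\log\mathbb E_Pe^{\sigma\delta_j\phi}
 \le-\frac{\delta_j^2}{2}.
\]
Hence the procedure terminates and \eqref{eq:budget} holds. The recorded letters specify every update, so the values $y_{j,i}$ can be recomputed from them.
\end{proof}

The cost of naming a correction will be logarithmic in the number of tests. Before applying the lemma to Fourier coefficients, we therefore discard most of the characters.

\subsection{The descent on the group}

For $s$-element sets $A,B$, let
\[
 E_j(A,B):=\{\chi\in\widehat G:|\widehat\mu_A(\chi)-\widehat\mu_B(\chi)|>4\delta_j\},
 \qquad\theta:=\frac{\delta_J^2}{6s}\approx s^{-3}.
\]
There is a list $\Xi$ of
\begin{equation}\label{eq:Xi}
 N:=\Big\lceil\theta^{-1}\log\Big(2J\tbinom ns^2\Big)\Big\rceil\lesssim s^4L_{n,s}
\end{equation}
characters which meets every set $E_j(A,B)$, $1\le j\le J$, of cardinality at least $\theta n$. Indeed, a uniformly random list misses any one such set with probability at most $e^{-\theta N}$, and there are at most $J\binom ns^2$ of them. Fix such a list.

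Apply Lemma~\ref{lem:descent} with $\Omega=G$, $\nu=\mu_A$, and $H=L_{n,s}$. At every level use the $2N$ tests $\operatorname{Re}\chi$ and $\operatorname{Im}\chi$, $\chi\in\Xi$. We call the output the \emph{records of $A$}. Order the $s$-element sets arbitrarily, and let $A^{(j)}$ be the first one whose records agree with those of $A$ at the levels $1,\dots,j$. In particular, these records determine $A^{(j)}$.

\begin{lemma}[Accuracy of the first stage]\label{lem:first}
For every $A$ and $j$, one has $|E_j(A,A^{(j)})|<\theta n$.
\end{lemma}

\begin{proof}
By \eqref{eq:prediction}, the real parts of $\widehat\mu_A$ and $\widehat\mu_{A^{(j)}}$ differ by at most $2\delta_j$ on $\Xi$, and so do their imaginary parts. Thus $E_j(A,A^{(j)})$ does not meet $\Xi$.
\end{proof}

We next express the errors left by this stage, at all levels together, as averages against one distribution of small relative entropy.

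\subsection{The comparison distribution on the dual group}

Given a triple $\mathbf A$, let $h_{i,j}(\chi)$ be the complex number with the same argument as $\widehat\mu_{A_i^{(j)}}(\chi)$ and with modulus $(|\widehat\mu_{A_i^{(j)}}(\chi)|-4\delta_j)_+$. Define
\begin{equation}\label{eq:g}
 g_j(x):=\frac sn\operatorname{Re}\sum_\chi h_{1,j}(\chi)h_{2,j}(\chi)h_{3,j}(\chi)\chi(x).
\end{equation}
This function is determined by the records of $A_1,A_2,A_3$ through level $j$. Let $\mathbb U$ be the set of fourth roots of unity, and put
\begin{equation}\label{eq:dual-tests}
 \Omega^*:=\widehat G\times\mathbb U^J,\qquad
 \psi_{j,x}(\chi,\omega):=\operatorname{Re}(\omega_j\chi(x))\quad(x\in G).
\end{equation}
The tests $\psi_{j,x}$ do not depend on $\mathbf A$.

\begin{lemma}[Representation of the errors]\label{lem:comparison}
For every triple $\mathbf A$ there is a probability distribution $\nu_{\mathbf A}$ on $\Omega^*$ with $\max\nu_{\mathbf A}\le s/n$ such that
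\begin{equation}\label{eq:representation}
 \big|F(x)-g_j(x)-48\delta_j\,\mathbb E_{\nu_{\mathbf A}}\psi_{j,x}\big|\le\delta_J^2
 \qquad(x\in G,\ 1\le j\le J).
\end{equation}
\end{lemma}

\begin{proof}
Write $m_i:=\widehat\mu_{A_i}$. By Parseval's identity,
\[
 w:=\frac{s}{3n}\big(|m_1|^2+|m_2|^2+|m_3|^2\big)
\]
is a probability distribution on $\widehat G$, and $w\le s/n$ because $|m_i|\le1$.

Let $\mathcal E_j:=\bigcup_iE_j(A_i,A_i^{(j)})$. Outside $\mathcal E_j$ we have $|h_{i,j}|\le|m_i|$ and $|h_{i,j}-m_i|\le8\delta_j$. Replacing one factor at a time, we obtain there
\begin{equation}\label{eq:three-factors}
 \frac sn|m_1m_2m_3-h_{1,j}h_{2,j}h_{3,j}|
 \le\frac{8s\delta_j}{n}\big(|m_2m_3|+|m_1m_3|+|m_1m_2|\big)
 \le24\delta_jw.
\end{equation}
So there is a function $\zeta_j$ with $|\zeta_j|\le\frac12$, vanishing on $\mathcal E_j$, such that
\[
 \frac sn(m_1m_2m_3-h_{1,j}h_{2,j}h_{3,j})=48\delta_jw\zeta_j
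 \qquad\text{outside }\mathcal E_j.
\]
The disc of radius $\frac12$ lies in the convex hull of $\mathbb U$. We may therefore draw $\chi$ from $w$, and then draw each $\omega_j\in\mathbb U$ with conditional mean $\zeta_j(\chi)$. Let $\nu_{\mathbf A}$ be the resulting law, so that $\nu_{\mathbf A}(\chi,\omega)\le w(\chi)\le s/n$.

In the Fourier expansion of the real function $F-g_j$, the characters outside $\mathcal E_j$ contribute exactly $48\delta_j\mathbb E_{\nu_{\mathbf A}}\psi_{j,x}$. By Lemma~\ref{lem:first}, the others contribute at most $\frac{2s}{n}\cdot3\theta n=\delta_J^2$ in absolute value.
\end{proof}

Inequality \eqref{eq:three-factors} is the step that needs a third summand. With its factor $\delta_j$ in hand, a second descent gives accuracy $\delta_j^2$.

\subsection{Recovering the convolution}

Fix a nonempty set $T\subseteq G$. Apply Lemma~\ref{lem:descent} to $\nu_{\mathbf A}$, with the $|T|$ tests $\psi_{j,x}$, $x\in T$, at level $j$. Since $|\Omega^*|=n4^J$, we may take
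\begin{equation}\label{eq:Hstar}
 H=H^*:=\log(s4^J),\qquad 2L_s\le H^*\lesssim L_s.
\end{equation}
Each level now carries four records: those of $A_1,A_2,A_3$ and that of $\nu_{\mathbf A}$. The $4j$ records at the levels $1,\dots,j$ form the \emph{history of $\mathbf A$ through level $j$}.

\begin{proposition}[The chain of approximations]\label{prop:chain}
For every triple $\mathbf A$ there are functions $u_1,\dots,u_J$ on $T$ such that $u_j$ is determined by $T$ and the history through level $j$, and
\begin{equation}\label{eq:chain}
 F|_T=\sum_{j=1}^Ju_j,\qquad
 \sum_{j=1}^J\delta_j^{-2}\|u_j\|_2^2\lesssim F(T).
\end{equation}
\end{proposition}

\begin{proof}
Let $y_{j,x}$ be the numbers supplied by the second descent. By \eqref{eq:prediction} and \eqref{eq:representation}, the value $g_j(x)+48\delta_jy_{j,x}$ is within $49\delta_j^2$ of $F(x)$ for $x\in T$. Put $v_0:=0$ and
\[
 v_j(x):=\big(g_j(x)+48\delta_jy_{j,x}-49\delta_j^2\big)_+.
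\]
Then
\begin{equation}\label{eq:from-below}
 0\le F-v_j\le\min\{F,98\delta_j^2\}\quad\text{on }T\qquad(0\le j\le J).
\end{equation}
Since $98\delta_J^2<s^{-2}$, rounding $v_J$ up to a multiple of $s^{-2}$ recovers $F|_T$, by \eqref{eq:F-basic}. We replace $v_J$ by this rounded function, which preserves \eqref{eq:from-below}, and set $u_j:=v_j-v_{j-1}$.

By \eqref{eq:from-below}, $|u_j|\le\min\{F,392\delta_j^2\}$. Hence, for each $x\in T$,
\[
 \sum_j\frac{u_j(x)^2}{\delta_j^2}
 \le\sum_{j:\,392\delta_j^2\le F(x)}392^2\delta_j^2
 +\sum_{j:\,392\delta_j^2>F(x)}\frac{F(x)^2}{\delta_j^2}\lesssim F(x),
\]
because both sums are geometric. Summing over $x$ proves \eqref{eq:chain}.
\end{proof}

\section{Counting and probability estimates}\label{sec:probability}

The weights $\delta_j^2$ in \eqref{eq:budget} are reciprocal to the weights in \eqref{eq:chain}. After converting lengths of records into costs for a union bound, we shall pair the two estimates by Cauchy--Schwarz.

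\subsection{The cost of a history}

For a descent with parameters $M$ and $H$, define the cost of a record $R$ by
\begin{equation}\label{eq:cost}
 \operatorname{cost}(R):=H+|R|\log\Big(2+\frac{2M}{H}\Big).
\end{equation}
The cost of a history is the sum of the costs of its records. Let $\Gamma_j(\mathbf A)$ be the cost of the history of $\mathbf A$ through level $j$, and put
\begin{equation}\label{eq:Lambda}
 \Lambda(M):=L_s\Big[L_{n,s}+\log\Big(2+\frac{M}{L_s}\Big)\Big].
\end{equation}

\begin{lemma}[Weighted cost]\label{lem:cost}
For each $j$, the sum of $e^{-\operatorname{cost}}$ over all histories through level $j$ is at most $1$. Moreover, for every $\mathbf A$,
\begin{equation}\label{eq:weighted-cost}
 \sum_{j=1}^J\delta_j^2\Gamma_j(\mathbf A)\lesssim\Lambda(|T|).
\end{equation}
\end{lemma}

\begin{proof}
Let $q:=H/(M+H)$, and give each word of length $d$ the weight $(1-q)(q/2)^d$. These weights sum to $1$. The product weight of a record is
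\[
 \Big(1+\frac HM\Big)^{-M}\Big(2+\frac{2M}H\Big)^{-|R|}\ge e^{-\operatorname{cost}(R)},
\]
and multiplying over the $4j$ records proves the first assertion.

For a single descent, \eqref{eq:budget} and $\sum_j\delta_j^2\le\frac13$ give
\[
 \sum_j\delta_j^2\operatorname{cost}(R_j)\le3H\log\Big(2+\frac{2M}H\Big).
\]
For each of the three descents on $G$, the right side is $O(L_{n,s}L_s)$ by \eqref{eq:Xi}. For the descent on $\Omega^*$, it is $O(L_s\log(2+|T|/L_s))$ by \eqref{eq:Hstar}. Finally, a record at level $i$ enters the left side of \eqref{eq:weighted-cost} with total weight $\sum_{j\ge i}\delta_j^2\le\frac43\delta_i^2$.
\end{proof}

\subsection{Random signs}

\begin{proposition}[Signed sums]\label{prop:signs}
Let $T\subseteq G$ and $t\ge0$, and let $(\sigma_x)_{x\in T}$ be independent uniform signs. With probability at least $1-e^{-t}$, every $F$ of the form \eqref{eq:F} satisfies
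\begin{equation}\label{eq:signs}
 \Big|\sum_{x\in T}\sigma_xF(x)\Big|\lesssim\sqrt{F(T)\,\big(\Lambda(|T|)+t\big)}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $T\ne\emptyset$. Consider a history through level $j$ which arises from some triple. It determines $u_j$ and $\Gamma_j$ before the signs are drawn. By Hoeffding's inequality, the bound
\[
 \Big|\sum_{x\in T}\sigma_xu_j(x)\Big|\le\|u_j\|_2\sqrt{2(\Gamma_j+j+1+t)}
\]
fails with probability at most $2e^{-\Gamma_j-j-1-t}$. By Lemma~\ref{lem:cost}, the sum of these probabilities over all levels and histories is at most $e^{-t}$. When none of the bounds fails,
\[
 \Big|\sum_{x\in T}\sigma_xF(x)\Big|
 \le\Big(\sum_j\delta_j^{-2}\|u_j\|_2^2\Big)^{\frac12}
 \Big(2\sum_j\delta_j^2(\Gamma_j+j+1+t)\Big)^{\frac12}.
\]
Now apply \eqref{eq:chain} and \eqref{eq:weighted-cost}, noting that $\Lambda(|T|)\gtrsim1$.
\end{proof}

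It remains to pass from signs to the random set. As in \cite{BIK}, we take for $T$ the symmetric difference of two samples, so that the second descent has only about $pn$ tests at each level.

\subsection{Comparison with a second sample}

\begin{proposition}[Uniform deviation]\label{prop:deviation}
Let $t\ge0$. With probability at least $1-\frac43(e^{-t}+e^{-pn/2})$, every $F$ of the form \eqref{eq:F} satisfies
\begin{equation}\label{eq:deviation}
 \big|\sqrt{F(S)}-\sqrt{ps}\big|\lesssim\sqrt{\Lambda(4pn)+t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S'$ be an independent copy of $S$, and put $T:=S\triangle S'$. Since $\mathbb E2^{|T|}\le e^{2pn}$, Markov's inequality gives $\mathbb P(|T|>4pn)\le e^{-pn/2}$. Conditionally on $T$, the numbers $\sigma_x:=1_S(x)-1_{S'}(x)$, $x\in T$, are independent uniform signs, and
\[
 F(S)-F(S')=\sum_{x\in T}\sigma_xF(x),\qquad
 \sqrt{F(T)}\le\sqrt{F(S)}+\sqrt{F(S')}.
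\]
Proposition~\ref{prop:signs} therefore shows that, outside an event of probability at most $e^{-t}+e^{-pn/2}$,
\begin{equation}\label{eq:two-samples}
 \big|\sqrt{F(S)}-\sqrt{F(S')}\big|\le\rho:=C\sqrt{\Lambda(4pn)+t}
 \qquad\text{for every }F.
\end{equation}

For one fixed $F$, the variable $F(S')$ has mean $ps$ and variance at most $ps$, by \eqref{eq:F-basic}. With probability at least $\frac34$ it is within $2\sqrt{ps}$ of its mean, and then $|\sqrt{F(S')}-\sqrt{ps}|\le2$.

Call $S$ bad if some $F$ has $|\sqrt{F(S)}-\sqrt{ps}|>\rho+2$. Given a bad $S$, choose such an $F$ without looking at $S'$. The preceding paragraph shows that \eqref{eq:two-samples} fails with conditional probability at least $\frac34$. Hence $S$ is bad with probability at most $\frac43(e^{-t}+e^{-pn/2})$.
\end{proof}

\section{Proof of the counting theorem and the upper bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
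Put $z:=ps/L_s$, so that \eqref{eq:threshold} reads $z\ge C\varepsilon^{-2}\log\frac{2n}{\varepsilon s}$. Since $2+4zn/s\le(2n/s)(1+2z)$,
\[
 \frac{\Lambda(4pn)}{ps}\le\frac{2L_{n,s}}{z}+\frac{\log(1+2z)}{z}.
\]
The last quotient decreases in $z$, and $z\ge C\varepsilon^{-2}\log\frac2\varepsilon$. Thus the right side is an arbitrarily small multiple of $\varepsilon^2$ when $C$ is large.

Apply Proposition~\ref{prop:deviation} with $t=c\varepsilon^2ps$, where $c\le\frac12$ is small enough. With probability at least $1-3e^{-t}$ we obtain $|\sqrt{F(S)}-\sqrt{ps}|\le\frac\varepsilon3\sqrt{ps}$, and hence $|F(S)-ps|\le\varepsilon ps$, for every $F$. This is \eqref{eq:count} for sets of exactly $s$ elements. Larger sets follow by averaging over their $s$-element subsets. Finally, $L_sL_{n,s}\gtrsim L_s+L_{n,s}=\log(4n)$, so that $3e^{-t}\le\frac1n$ when $C$ is large.
\end{proof}

\begin{proof}[Proof of \eqref{eq:independence}]
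Let $U:=\log\frac{2\log n}{p}$, $V:=\log(2+pn)$, and $s:=\lceil BUV/p\rceil$, where $B$ is a large constant. If $s>n$ there is nothing to prove. Since $V\le2\log n$ and $s\ge1/p$, we have
\[
 \log(2s)\le\log(4BUe^U)\le(2+\log(4B))U,\qquad
 \log\frac{4n}{s}\le\log(4pn)\le2V.
\]
So \eqref{eq:threshold} holds with $\varepsilon=\frac12$ once $B$ is large enough.

Work on the event of Theorem~\ref{thm:main}, and consider a set with at least $3s+k-3$ elements. It contains disjoint $s$-element sets $A_1,A_2,A_3$ and $k-3$ further elements, whose sum we call $b$. By \eqref{eq:count}, $S$ meets $(A_1+b)+A_2+A_3$. This produces $k$ distinct elements with sum in $S$, so $\alpha_k(S)<3s+k$.
\end{proof}

The application to sumsets is the counting argument of Alon \cite{Alon07}, with Theorem~\ref{thm:main} as its input.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sumsets}]
We may assume that $n$ is large. Take $s:=\lceil B\sqrt n\log n\rceil$ and $p:=s/n$, with $B$ large enough for \eqref{eq:threshold} to hold with $\varepsilon=\frac12$. By Theorem~\ref{thm:main} and Markov's inequality, some set $S$ with $|S|\le2s$ meets $kA$ whenever $|A|\ge s$, since $kA$ contains a translate of $3A$. There are
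\[
 \binom{n-|S|}{2s}\ge\Big(\frac{n-2s}{2s}\Big)^{2s}>\Big(\frac{en}{s}\Big)^s\ge\sum_{i\le s}\binom ni
\]
ways to delete $2s$ further elements from $G\setminus S$. One of the resulting sets is therefore not of the form $kA$ with $|A|<s$. Being disjoint from $S$, it is not of this form with $|A|\ge s$ either. Thus $f_k(G)<4s$.
\end{proof}

\section{Complements}\label{sec:complements}

We first prove the two lower bounds, and then explain what remains of the descent when the group is not abelian.

\subsection{Subspaces and the matching lower bound}

The obstruction in $\mathbb F_2^d$ is the one found for Walsh matrices by B\l asiok, Lopatto, Luh, Marcinek, and Rao \cite{BLLMR}, namely a subspace which avoids the sample. We include a short version of their second moment argument.

\begin{proof}[Proof of \eqref{eq:binary}]
The upper bound is contained in \eqref{eq:independence}. For the lower bound, put $a:=\log_2\frac1p$ and $b:=\log_2(pn)$, so that $a+b=d$ and $a,b\ge10\log_2d$. Let $t$ be the largest integer with $p2^t\le ab/100$, and put $r:=d-t$. For large $d$ we have $a\le t\le a+2\log_2d$, whence
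\[
 r\ge\tfrac45b,\qquad p2^t\le\frac{tr}{80},\qquad m:=\min\{t,r\}\ge8\log_2d.
\]
Let $Z$ count the $t$-dimensional linear subspaces disjoint from $S$. Each of them is an independent set of size $2^t>ab/(200p)$, so it suffices to show that $\mathbb P(Z=0)\to0$.

The Gaussian binomial coefficients satisfy $2^{j(t-j)}\le\binom tj_2\le4\cdot2^{j(t-j)}$. Hence two independent uniform $t$-dimensional subspaces meet in dimension $t-j$ with probability
\[
 \pi_j=2^{j^2}\binom tj_2\binom rj_2\binom dt_2^{-1}\le16\cdot2^{-(t-j)(r-j)}
 \qquad(0\le j\le m).
\]
Using $(1-p)^{-1}\le e^{2p}$, and separating $j<m/2$ from $j\ge m/2$, we find
\[
 \frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\sum_{j=0}^m\pi_j(1-p)^{-2^{t-j}}
 \le16d\,2^{-tr/4}e^{tr/40}+\exp\big(2p2^td^{-4}\big)=1+o(1).
\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Large sets are threefold sumsets}

Alon's lower bound for $f_2$ uses a random set of summands. For three summands we combine a random set of size about $n^{1/4}$ with a structured set of size about $n^{1/2}$, and then prune both.

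\begin{proof}[Proof of the lower bound in \eqref{eq:sumsets}]
Let $t:=\lfloor c\sqrt n/\log n\rfloor$, and let $E\subseteq G$ have at most $t$ elements. We construct $A$ with $3A=G\setminus E$. Throughout, we use that multiplication by $2$ and by $3$ permutes $G$.

Put $\kappa:=2^{-28}$. By \eqref{eq:progression} there is a set $Q$ whose size $L$ lies between $\kappa n/t$ and $2\kappa n/t$, with $|2Q|\le2L$ and $|3Q|\le3L$. Since $|E-3Q|<n$, we may translate $Q$ so that $3Q\cap E=\emptyset$. Set
\[
 h:=\big\lceil\sqrt{2^{11}n/L}\,\big\rceil,\qquad
 \lambda:=\frac{h^2L}{n}\in[2^{11},2^{13}],\qquad
 \ell:=\lceil2\log_2n\rceil,\qquad m:=2h\ell.
\]
If $c$ is small enough, then
\begin{equation}\label{eq:few-forms}
 \frac{m^2t}{n}\le\frac{2^{15}\ell^2t^2}{\kappa n}\le\kappa.
\end{equation}
Let $X$ be a list of $m$ independent uniform elements of $G$. Divide it into blocks $X_1,\dots,X_\ell$, each with two halves of length $h$, and define
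\[
 A:=\big(X\setminus((E-2Q)\cup(E-2X))\big)\cup\big(Q\setminus(E-2X)\big).
\]
Considering in turn sums with zero, one, two, or three terms from $Q$, we see that $3A\cap E=\emptyset$. We must show that $3A$ can contain everything else.

\emph{Regular lists.} Call a list $Y$ regular if
\begin{equation}\label{eq:regular}
 |Q\cap(E-2Y)|\le4\kappa L,\qquad
 |Q\cap(g+Y-E)|\le\kappa L\quad\text{for every }g\in G.
\end{equation}
Sublists of a regular list are regular. The first condition holds for $X$ with probability at least $\frac34$, by \eqref{eq:few-forms} and Markov's inequality. For the second, fix $g$ and let $\Sigma:=\sum_{x\in X}|Q\cap(g+x-E)|$. Its terms are independent and lie in $[0,t]$, and $\mathbb E\Sigma\le mtL/n\le\kappa L/m$. Thus $\mathbb Ee^{\Sigma/t}\le e^{\kappa L/(2t)}$, and
\[
 \mathbb P(\Sigma>\kappa L)\le e^{-\kappa L/(2t)}=o(1/n),
\]
because $L/t\gtrsim\log^2n$. So $X$ is regular with probability at least $\frac12$.

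\emph{One block.} Fix $g\notin E$. A \emph{candidate} in a block is a pair of entries $a,a'$, one from each half, such that $b:=g-a-a'$ lies in $Q$. It is \emph{spoiled} by a sublist $W$ of $X$ if $a$ or $a'$ lies in $E-2Q$, or if one of $a,a',b$ lies in $E-2W$. A block \emph{fails against $W$} if it has no candidate, or has a candidate spoiled by $W$. If some block does not fail against $X$, then $g=a+a'+b\in3A$.

Let $Y$ be a union of blocks other than $X_i$, and condition on a regular value of $Y$. We claim that
\begin{equation}\label{eq:block}
 \mathbb P(X_i\text{ fails against }X_i\cup Y\mid Y)\le2^{-10}.
\end{equation}
The $h^2$ sums $a+a'$ are uniform and pairwise independent. The number of candidates thus has mean $\lambda$, and it vanishes with probability at most $1/\lambda\le2^{-11}$.

Now condition on a given pair being a candidate. Then $(a,b)$ is uniform on $G\times Q$, we have $a'=g-a-b$, and the other entries of $X_i$ are still independent and uniform. The probability that $a$ or $a'$ lies in $E-2Q$ is at most $4Lt/n\le8\kappa$. There are at most $3m^2$ expressions $z+x+y$ with $z\in\{a,a',b\}$ and with $x,y$ entries of $X_i\cup Y$. Such an expression is uniform on $G$ if it involves an entry of $X_i$ other than $a,a'$, or if $a$ and $a'$ occur in it a different number of times. By \eqref{eq:few-forms}, one of these uniform expressions lies in $E$ with probability at most $3\kappa$. The remaining expressions are
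\[
 a+a'+b=g,\qquad b+x+y\quad(x,y\in Y),\qquad a+a'+y=g-b+y\quad(y\in Y).
\]
The first is not in $E$. By \eqref{eq:regular}, the other two families meet $E$ with probabilities at most $4\kappa$ and $\kappa$. The expected number of spoiled candidates is therefore at most $16\kappa\lambda\le2^{-11}$, which proves \eqref{eq:block}.

\emph{All blocks.} Suppose that every block fails against $X$. Each block then fails against the union of itself and at most two other blocks; join it to those blocks by edges. The resulting graph has average degree at most $4$, so by Tur\'an's theorem it has an independent set $I$ with $|I|\ge\ell/5$. With $Y:=\bigcup_{j\notin I}X_j$, every block $X_i$, $i\in I$, fails against $X_i\cup Y$.

For a fixed $I$, these failures are conditionally independent given $Y$. By \eqref{eq:block}, the probability that $X$ is regular and every block fails is at most $2^\ell(2^{-10})^{\ell/5}\le n^{-2}$. Summing over $g\notin E$, we conclude that $3A=G\setminus E$ with probability at least $\frac12-\frac1n$.
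\end{proof}

\subsection{Nonabelian groups}

From now on $G$ is any group of order $n$, and $u*v(x):=\sum_yu(y)v(y^{-1}x)$. The functions with Fourier $\ell^1$ norm at most one are replaced by
\[
 \mathcal B:=\{u*v:\ u,v\in\mathbb R^G,\ \|u\|_2\le1,\ \|v\|_2\le1\}.
\]
For a class $\mathcal F$ of functions on $G$, let $\mathcal H(\mathcal F,\beta)$ be the logarithm of the least number of functions needed to approximate every member of $\mathcal F$ uniformly to within $\beta$. We bound this quantity by running the descent on density matrices. The update is the matrix exponentiated gradient rule of \cite{TRW}, and a mistake bound of the same kind appears in the online learning of quantum states \cite{ACHKN}.

\begin{lemma}[Matrix descent]\label{lem:matrix}
For $0<\delta\le1$, one has $\mathcal H(\mathcal B,\delta)\lesssim\delta^{-2}\log^2n$.
\end{lemma}

\begin{proof}
There are permutation matrices $\Pi_x$ with $u*v(x)=\langle u,\Pi_xv\rangle$. Put
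\[
 W_x:=\begin{pmatrix}0&\Pi_x\\\Pi_x^T&0\end{pmatrix},\qquad
 \rho:=\frac12\begin{pmatrix}u\\v\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}^T+\gamma I,
\]
where $\gamma\ge0$ is chosen so that $\tr\rho=1$. Then $\|W_x\|=1$ and $\tr(\rho W_x)=u*v(x)$. For a symmetric matrix $Z$, define
\[
 P_Z:=\frac{e^Z}{\tr e^Z},\qquad\Phi(Z):=\log\tr e^Z-\tr(\rho Z).
\]
We have $\Phi(0)=\log(2n)$, and $\Phi\ge0$ because the largest eigenvalue of $Z$ lies between $\tr(\rho Z)$ and $\log\tr e^Z$.

Start from $Z=0$. While some $x$ and some sign $\sigma$ satisfy $\sigma\tr((\rho-P_Z)W_x)>\delta$, replace $Z$ by $Z':=Z+\sigma\delta W_x$. The Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$, followed by Hoeffding's lemma in an eigenbasis of $W_x$, gives
\[
 \Phi(Z')-\Phi(Z)\le\log\tr\big(P_Ze^{\sigma\delta W_x}\big)-\sigma\delta\tr(\rho W_x)\le-\frac{\delta^2}{2}.
\]
So there are at most $2\delta^{-2}\log(2n)$ corrections, each named by one of $2n$ pairs $(x,\sigma)$. Their sequence determines the final function $x\mapsto\tr(P_ZW_x)$, which is within $\delta$ of $u*v$.
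\end{proof}

Let $\mathcal F_2$ and $\mathcal F_3$ consist of the functions $s\mu_{A_1}*\mu_{A_2}$ and $s\mu_{A_1}*\mu_{A_2}*\mu_{A_3}$, respectively, where all $|A_i|=s$. Both classes satisfy \eqref{eq:F-basic}.

\begin{lemma}[Two and three factors]\label{lem:nets}
For $0<\beta\le1$,
\[
 \mathcal H(\mathcal F_2,\beta)\lesssim\beta^{-2}\log^2n,\qquad
 \mathcal H(\mathcal F_3,\beta)\lesssim\beta^{-1}\log^2n.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\mathcal F_2\subseteq\mathcal B$. For the second, put $\delta:=\sqrt{\beta/6}$. Let $\|f\|_{\mathrm{op}}$ be the norm of left convolution by $f$ on $\ell^2(G)$, which is also the norm of right convolution.

We use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp}, in the form obtained by self-adjoint dilation: a sum of $r$ independent centered $n\times n$ matrices of norm at most $2$ has norm exceeding $r\delta$ with probability at most $2ne^{-r\delta^2/32}$. As in the theorem of Alon and Roichman \cite{AR}, it follows that every $\mu_A$ is within $\delta$, in $\|\cdot\|_{\mathrm{op}}$, of the empirical measure of a list of $r=\lceil64\delta^{-2}\log(2n)\rceil$ elements. Choosing one $s$-element set for each list that occurs, we obtain at most $n^r$ representatives such that each $A_i$ has a representative $B_i$ with $\|\Delta_i\|_{\mathrm{op}}\le2\delta$, where $\Delta_i:=\mu_{A_i}-\mu_{B_i}$. Now
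\[
 F_{\mathbf A}-F_{\mathbf B}
 =s(\Delta_1*\mu_{A_2})*\mu_{A_3}
 +s\mu_{B_1}*(\Delta_2*\mu_{A_3})
 +s\mu_{B_1}*(\mu_{B_2}*\Delta_3).
\]
Each term belongs to $2\delta\mathcal B$, so Lemma~\ref{lem:matrix} approximates it to within $2\delta^2=\beta/3$. Hence $\mathcal H(\mathcal F_3,\beta)\le3r\log n+3\mathcal H(\mathcal B,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In each part, let $s$ be the stated threshold rounded up. We may assume that $s\le n$ and that all the sets have exactly $s$ elements. Let $\beta$ range over the numbers $2^{-j}$ with $0\le j\le\lceil2\log_2n\rceil$.

If $\|F-g\|_\infty\le\beta/3$, then $\{F\ge\beta\}\subseteq\{g\ge2\beta/3\}\subseteq\{F>0\}$. A fixed set of size $M$ avoids $S$ with probability at most $e^{-pM}$. By a union bound over the approximating functions $g$, every $F\in\mathcal F_k$ vanishing on $S$ satisfies
\begin{equation}\label{eq:level-sets}
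 \#\{F\ge\beta\}\le p^{-1}\big(\mathcal H(\mathcal F_k,\beta/3)+5\log n\big),
\end{equation}
except with probability $n^{-5}$ for each $\beta$ and each $k\in\{2,3\}$. Similarly, except with probability $\sum_{a,b\ge1}n^{-2(a+b)}\le n^{-3}$, all sets $B_1,B_2$ with $B_1B_2\cap S=\emptyset$ satisfy
\begin{equation}\label{eq:small-products}
 p|B_1B_2|\le3(|B_1|+|B_2|)\log n.
\end{equation}
The total exceptional probability is at most $\frac1n$, and we work outside the exceptional event.

If $F\in\mathcal F_3$ vanishes on $S$, then \eqref{eq:level-sets} and Lemma~\ref{lem:nets} give
\[
 s=\sum_xF(x)\le\sum_\beta2\beta\,\#\{F\ge\beta\}\lesssim p^{-1}\log^3n.
\]
This is impossible when the constant in (i) is large.

Suppose next that $F=s\mu_{A_1}*\mu_{A_2}$ vanishes on $S$. Choose a power of two $\beta_0\in(\sqrt p/2,\sqrt p]$. The same summation gives
\[
 \sum_{x:\,F(x)\ge\beta_0}F(x)\lesssim p^{-1}\beta_0^{-1}\log^2n.
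\]
For the smaller values we use the subsampling argument of \cite{AP}. Form $B_1\subseteq A_1$ and $B_2\subseteq A_2$ independently, keeping each element with probability $q:=(\beta_0s)^{-1/2}\le1$. The $sF(x)$ representations $x=a_1a_2$ have distinct first factors and distinct second factors. Hence, when $F(x)<\beta_0$,
\[
 \mathbb P(x\in B_1B_2)=1-(1-q^2)^{sF(x)}\ge\frac{F(x)}{2\beta_0}.
\]
Taking expectations in \eqref{eq:small-products} shows that these values of $F$ sum to at most $12p^{-1}\sqrt{\beta_0s}\log n$. Altogether,
\[
 s\lesssim p^{-3/2}\log^2n+p^{-3/4}\sqrt s\log n,
\]
so $s\lesssim p^{-3/2}\log^2n$. This is impossible when the constant in (ii) is large.

Finally, the generating set of the random Cayley graph can be coupled to contain a $\frac p2$-random set. If $A$ and $B$ are disjoint subsets of an independent set, then $A^{-1}B$ avoids the generators, so the last assertion follows from (ii).
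\end{proof}

The two bounds in Lemma~\ref{lem:nets} show where the method stops. An estimate of order $\beta^{-1}(\log n)^{O(1)}$ for $\mathcal F_2$ would give Alon's conjecture by the proof of (i), but with two factors there is no spare convolution to make the first error small.

\end{document}
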